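\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\raggedbottom

\title{Spin modulation factor up to the Heisenberg time \\ in the weak
spin-orbit coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integrable orbital motion on a two-dimensional torus and a
position-dependent spin-orbit field of any size, we prove that the spin
modulation factor in the trace formula stays correct for almost all families of
periodic orbits with periods $o(1/\hbar)$. Only a discrete set of coupling
constants is excluded, and the time scale is optimal. The proof also gives
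almost all energy levels to all orders in $\hbar$, without assuming that the
spin precession is integrable.
\end{abstract}

\section{Introduction}

Weak spin-orbit interaction enters the semiclassical trace formula through a
modulation factor, equal to $2\cos(\varphi/2)$ for spin $\frac12$, where
$\varphi$ is the angle of spin rotation along a periodic orbit. The factor was
found by Bolte and Keppeler \cite{Bol}. Zaitsev \cite{Zai} obtained it from the
spin coherent state theory of Pletyukhov {\em et al.} \cite{Ple} and observed
that the orbits need not be isolated. Later work treated arbitrary spin and
other coupling regimes \cite{PZ}, discrete symmetries \cite{Bla}, and wave
packets \cite{Gla}. To our knowledge, the modulation factor has been justified
only for periods that stay fixed as $\hbar\to0$. (For scalar chaotic systems, a
trace formula for times of order $|\ln\hbar|$ is proved in Ref.\ \cite{Moy}.)
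The theory of level statistics, however, uses it for periods comparable to the
Heisenberg time \cite{Mul}. This is not obviously allowed. The spin exerts a
force of order $\hbar$ on the orbit, and the direct estimate of the resulting
error after a time $T$ is $\hbar T^3$. Individual levels are given by
Keppeler's torus quantization \cite{Kep}, but that requires integrable spin
precession, which does not follow from integrable orbital motion
\cite{EW,Eli}.

We show here that, for integrable motion on a two-dimensional torus, the error
is only $O(\hbar T)$ for all but an arbitrarily small fraction of the long
periodic families (Theorem \ref{main}). Hence the modulation factor holds for
all times small compared with the Heisenberg time $T_H\propto1/\hbar$. It can
fail at any fixed fraction of $T_H$. Near nonresonant tori we find the factor
that replaces it up to any power of $1/\hbar$ (Theorem \ref{beyond}). We also
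obtain almost all individual levels (Theorem \ref{levels}). The spin-orbit
field need not be small, symmetric or generic.

\section{Classical dynamics and periodic orbits} \label{ClasDyn}

Let $q\in\T^2=\R^2/2\pi\Z^2$, and let the Hamiltonian have the Weyl symbol
\begin{equation}
H(p,q)=H_0(p)+\hbar\kappa\,\hat{\mathbf S}\cdot\mathbf C(p,q),
\label{Ham}
\end{equation}
where $\hat{\mathbf S}$ are the dimensionless matrices of spin $S$. The spin,
the coupling constant $\kappa$ and the energy $E$ are fixed as $\hbar\to0$. We
make three assumptions on the real smooth functions $H_0$ and $\mathbf C$.
\begin{itemize}
\item[(i)] $H_0\ge c|p|^2$ for large $|p|$, with $c>0$, and its derivatives of
order two and higher are bounded. The field $\mathbf C$ and its $q$-derivatives
are $O(1+|p|)$, and its other derivatives are bounded.
\item[(ii)] $\Sigma=\{p:H_0(p)=E\}$ is one closed curve, on which the velocity
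$\omega=\nabla H_0$ and the curvature ${\cal K}$ do not vanish.
\item[(iii)] $H_0$ and $\mathbf C$ extend holomorphically in $p$, and smoothly
in $q$, to a complex neighborhood of $\Sigma$.
\end{itemize}
An example is $H_0=p^2/2$, $E>0$, and $\mathbf C=\mathbf B(q)+p_1\mathbf
A_1(q)+p_2\mathbf A_2(q)$. It describes an electron gas with arbitrary smooth
periodic Zeeman, Rashba and linear Dresselhaus terms.

Each $p\in\Sigma$ labels an invariant torus of $H_0$. We parameterize $\Sigma$
by the direction angle $\vartheta$ of $\omega(p)$. For every winding vector
$w\in\Z^2\setminus\{0\}$ there is exactly one torus $p_w\in\Sigma$ with
\begin{equation}
\omega(p_w)\,T_w=2\pi w,\qquad T_w>0.
\end{equation}
It is filled by a family of orbits with period $T_w$ and action ${\cal
S}_w=2\pi w\cdot p_w$. Along an orbit the spin is transported by the solution
$d(t;p,q)\in SU(2)$ of
\begin{equation}
i\dot d=\frac\kappa2\,\bs\sigma\cdot\mathbf C(p,q+\omega t)\,d,\qquad d(0)=1,
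\end{equation}
where $\bs\sigma$ are the Pauli matrices. Let $d_S$ be the same rotation in the
representation of spin $S$, and write $\tr d(T_w;p_w,q)=2\cos(\varphi/2)$. The
modulation factor \cite{Bol,Zai,PZ} of the orbit through $q$ is
\begin{equation}
{\cal M}_w(q)=\tr d_S(T_w;p_w,q)=\frac{\sin[(2S+1)\varphi/2]}{\sin(\varphi/2)}.
\label{mf}
\end{equation}

We will control long periodic orbits by means of nearby irrational tori. Put
$D=-i\pd_q$. We call a torus $p\in\Sigma$ {\em regular} if there are a smooth
map $B:\T^2\to SU(2)$ and a real number $\Omega$ such that
\begin{gather}
B^{-1}\Big(\omega\cdot D+\frac\kappa2\,\bs\sigma\cdot\mathbf C\Big)B
=\omega\cdot D+\frac\Omega2\,\sigma_z,
\label{red}\\
|k\cdot\omega+l\Omega|\ge|k|^{-3}
\label{dio}
\end{gather}
for all integers $|l|\le2S$ and all but finitely many $k\in\Z^2$. In the frame
$B$ the spin precesses uniformly. The axis of this precession and its frequency
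$\Omega$ are known in accelerator physics as the invariant spin field and the
spin tune \cite{BEH}.

\begin{proposition} \label{reg}
For all real $\kappa$ outside a set without finite accumulation points, almost
every torus $p\in\Sigma$ is regular.
\end{proposition}

This auxiliary fact is proved in Appendices \ref{nonzero}--\ref{KAM}, building
on the work of Krikorian and Fr\c{a}czek \cite{Kri}. From now on $\kappa$ lies
outside the exceptional set. That set need not be empty. If $\kappa\mathbf
C=\mathbf n\times(\omega\cdot\pd_q\mathbf n)$ for a unit vector field $\mathbf
n(q)$, then $\mathbf n$ is invariant under the precession. On a regular torus
its $z$ component in the frame $B$ is constant, which is impossible if $\mathbf
n:\T^2\to S^2$ has nonzero mapping degree.

\section{Modulation factor}

\subsection{Contribution of one family} \label{one}

We first need the exact quantum counterpart of a single term of the trace
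formula. Let the torus be threaded by two Aharonov-Bohm fluxes $\beta\in[0,1]^2$
(equivalently, $\beta$ is a Bloch vector). The basis states $|\xi,m\rangle$ are
plane waves with momentum $\hbar\xi$, $\xi\in\Z^2+\beta$, and spin projection
$m$. An operator with Weyl symbol $V=\sum_kV_k(p)e^{ik\cdot q}$ has the matrix
elements
\begin{equation}
\langle\xi+k|V|\xi\rangle=V_k(\hbar\xi+\hbar k/2).
\label{mat}
\end{equation}
Let $E_j(\beta)$ be the eigenvalues of $H$. A path with winding vector $w$
acquires the phase $e^{-2\pi iw\cdot\beta}$. The contribution of the family $w$
to the density of states is therefore the Fourier coefficient
\begin{align}
g_w&=\int_{[0,1]^2}d\beta\,e^{2\pi iw\cdot\beta}\sum_jf\big(E-E_j(\beta)\big)
\nonumber\\
&=\int_{\R^2}d\xi\,e^{2\pi iw\cdot\xi}\sum_m\langle\xi,m|f(E-H)|\xi,m\rangle.
\label{gw}
\end{align}
Here, with $T=T_w$,
\begin{equation}
f(x)=\frac1{2\pi\hbar}\int\chi(t/T)\,e^{ixt/\hbar}dt,
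\end{equation}
and $\chi\in C_c^\infty(0,\infty)$ is any fixed function with $\chi(1)=1$. The
energy is thus resolved on the scale $\hbar/T$. We always assume
$T\le\hbar^{-\tau}$ with a fixed $\tau$. A quantity is called {\em negligible}
if it can be bounded by any prescribed power of $\hbar$, provided the
expansions below are carried far enough.

Only momenta near $\Sigma$ matter in Eq.\ (\ref{gw}). Put $p=\hbar\xi$ and
$\Delta(p)=H_0(p)-E$. By (i) and Eq.\ (\ref{mat}), the operator
$[H-H_0(p)]/[\hbar(1+|p|)]$ preserves the space of vectors whose components at
$\xi+k$ decrease rapidly in $k$, uniformly in $p$ and $\hbar$. Hence
\begin{equation}
\big\|[H-H_0(p)]^n|\xi,m\rangle\big\|\le c_n\hbar^n(1+|p|)^n.
\end{equation}
Also $|f(x)|\le c_n(T/\hbar)(1+T|x|/\hbar)^{-n}$. By Chebyshev's inequality the
integrand in Eq.\ (\ref{gw}) is bounded by $c_n(T/\hbar)[\hbar(1+|p|)/
|\Delta|]^n$ for every $n$. With
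\begin{equation}
\eps=\hbar^{1/8},
\end{equation}
the region $|\Delta|\ge\eps/2$ is therefore negligible. The same holds if
$\kappa\hat{\mathbf S}\cdot\mathbf C$ is replaced by any Hermitian symbol that
is $O(1+|p|)$ together with all its derivatives.

The remaining part will be reduced, with $t=Ts$, to integrals
\begin{equation}
I[u]=\frac T{2\pi\hbar^3}\int u(s,p)\,e^{iT\Psi/\hbar}ds\,dp,\qquad
\Psi=\omega(p_w)\cdot p-s\Delta(p),
\end{equation}
where $u$ is supported in a fixed compact subset of $s>0$. Suppose that the
derivatives of $u$ of each order $j\ge0$ are $O(\mu^j)$, where $\mu\ge1$ and
$\hbar\mu^2/T$ is bounded. Then (Appendix \ref{stat})
\begin{equation}
I[u]=g_w^0\left[u(1,p_w)+O\Big(\frac{\hbar\mu^2}T\Big)\right],\qquad
g_w^0=\sqrt{\frac{2\pi}{\hbar^3T|\omega|^3{\cal K}}}\;
e^{i{\cal S}_w/\hbar-i\pi/4},
\label{sp}
\end{equation}
with $\omega$ and ${\cal K}$ taken at $p_w$. The quantity $g_w^0$ is the
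Berry-Tabor term \cite{BT} of the spinless system.

\subsection{Short orbits}

Let $T\le\hbar^{-1/3}$, and restrict $p$ to a bounded neighborhood of $\Sigma$
by a fixed smooth cutoff. We regard $K(p,\hbar)=[H-H_0(p)]/\hbar$ as a matrix
whose indices $k,k'$ label the states $\xi+k$, $\xi+k'$:
\begin{equation}
K_{k'k}=\delta_{k'k}\int_0^1k\cdot\omega(p+x\hbar k)\,dx
+\kappa\,\hat{\mathbf S}\cdot\mathbf C_{k'-k}\Big(p+\hbar\frac{k+k'}2\Big).
\end{equation}
Apart from the cutoffs, the amplitude $u$ is
\begin{equation}
a(t,p,\hbar)=\sum_m\big[e^{-itK(p,\hbar)}\big]_{0m,0m}.
\label{amp}
\end{equation}

Use the norms $\|\psi\|_j=\|\Lambda^j\psi\|$ with $\Lambda=1+|k|/T$. Since
$\hbar T\le1$, assumption (i) gives $[\Lambda^j,K]\Lambda^{-j}=O(1/T)$. Thus
$e^{-itK}$ is bounded in each of these norms for $t=O(T)$. As maps from the
norm $j+2$ to the norm $j$, the operator $K$ and its $p$-derivatives are
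$O(T)$, and $\pd_\hbar K$ is $O(T^2)$. By Duhamel's formula each derivative of
$a$ in $s$ or $p$ costs a factor $O(T^2)$, and $\pd_\hbar a=O(T^3)$.

At $\hbar=0$ we have $K=\omega\cdot D+\kappa\hat{\mathbf S}\cdot\mathbf C$, so
that $a(t,p,0)$ is the average of $\tr d_S(t;p,q)$ over $q$. Equation
(\ref{sp}) with $\mu=1+T^2$ now gives, for every $w$ with
$T_w\le\hbar^{-1/3}$,
\begin{equation}
g_w=g_w^0\left[\langle{\cal M}_w\rangle_q+O(\hbar T_w^3)\right].
\label{short}
\end{equation}
An average over the family is familiar from trace formulae for broken symmetry
\cite{Cre}. It is needed because $\varphi$ generally varies from orbit to
orbit. Equation (\ref{short}) says nothing beyond $T\sim\hbar^{-1/3}$, and the
rest of this section deals with longer orbits.

\subsection{Normal form} \label{nf}

Let $p_*$ be a regular torus with frequencies $\omega$ and $\Omega$. We call a
pair $(k,l)$ with $|l|\le2S$ {\em resonant} if $k\cdot\omega+l\Omega=0$. By
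Eq.\ (\ref{dio}) the slope of $\omega$ is irrational. So $l=0$ implies $k=0$,
and any two resonant pairs satisfy $l'k=lk'$. Hence there is a vector
$b\in\R^2$ with
\begin{equation}
k=lb\quad\mbox{for all resonant pairs.}
\label{res}
\end{equation}
The states $|\xi+k,m+l\rangle$ with resonant $(k,l)$ form the {\em block} of
$|\xi,m\rangle$. The blocks partition the basis. Each has at most $2S+1$ states
and a diameter $O(\hbar)$ in momentum.

We now adapt the normal form used for scalar quasimodes \cite{CdV}. We rely on
the standard Weyl calculus \cite{Zwo}. In particular, if $A$ is a Hermitian
symbol with compact support in $p$, the unitary operator $e^{iA}$ has a symbol
with an expansion in $\hbar$, whose leading term is the matrix exponential. For
a finite product ${\cal U}$ of such operators,
\begin{equation}
H'={\cal U}^\dagger H{\cal U}=H_0+\hbar V,
\end{equation}
where $V(p,q,\hbar)$ and its derivatives are $O(1+|p|)$. If $U_0(p,q)$ is the
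leading symbol of ${\cal U}$, then
\begin{equation}
V(p,q,0)=U_0^\dagger\,\kappa\hat{\mathbf S}\cdot\mathbf C\,U_0
+U_0^\dagger\,\big(\omega(p)\cdot DU_0\big).
\label{gauge}
\end{equation}

The map $B$ in Eq.\ (\ref{red}) misses a point of the three-sphere $SU(2)$, so
it is a constant times the exponential of a smooth function. We take both
exponents in the representation of spin $S$ and multiply them by a fixed cutoff
equal to one near $p_*$. This achieves $V(p_*,q,0)=\Omega\hat S_z$.

Next expand $V$ in powers of $(p-p_*,\hbar)$. The total degree is additive
under the Weyl product, because each $\pd_p$ comes with a factor $\hbar$. Let
$A$ be homogeneous of degree $n\ge1$ near $p_*$. Conjugation by $e^{iA}$ leaves
the terms of $V$ of degree less than $n$ unchanged. To the terms of degree $n$
it adds $\omega\cdot\pd_qA+i\Omega[\hat S_z,A]$. This operation multiplies
$e^{ik\cdot q}|m+l\rangle\langle m|$ by $i(k\cdot\omega+l\Omega)$. By Eq.\
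(\ref{dio}), a smooth Hermitian $A$ removes all nonresonant terms of degree
$n$. For any $n_0$, finitely many steps give
\begin{equation}
V=N(p,q,\hbar)+O\big((|p-p_*|+\hbar)^{n_0}\big)
\label{N}
\end{equation}
near $p_*$, and likewise for all $q$-derivatives. Here $N$ is a polynomial in
$(p-p_*,\hbar)$ that contains only resonant terms.

It follows that a block within $O(\eps)$ of $p_*$ is invariant under $H'$ up to
a negligible error, and $H'$ acts on it as $H_0+\hbar N$. With disjoint cutoffs
the construction can be made at several regular tori at once. Since $H'$ and
$H$ have the same spectrum for each $\beta$, we may use $H'$ in Eq.\
(\ref{gw}).

\subsection{Distant tori} \label{far}

Let $\vartheta_w$ and $\vartheta_*$ be the directions of the tori $p_w$ and
$p_*$, and assume that
\begin{equation}
|\vartheta_w-\vartheta_*|\le\eps,\qquad\hbar^{-1/4}\le T_w\le\hbar^{-\tau}.
\label{cond}
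\end{equation}
Away from $p_*$ we have no approximation to the dynamics over such times. We
show that this region nevertheless does not contribute. The reason is that
regular tori act as barriers, and a state confined between two of them moves in
the wrong direction.

Measure $\vartheta$ from $\vartheta_*$. By Proposition \ref{reg} there are
regular tori with directions $\vartheta_2$ and $\vartheta_3$ within $10^\circ$
of $120^\circ$ and $240^\circ$. We bring $H$ to normal form at all three tori.
Near $\Sigma$ we use the coordinates $(\Delta,\vartheta)$, and we consider the
four rectangles with $|\Delta|\le\eps$ and $\vartheta$ in
\begin{equation}
[-7\eps,7\eps],\quad[6\eps,\vartheta_2+\eps],\quad
[\vartheta_2-\eps,\vartheta_3+\eps],\quad[\vartheta_3-\eps,2\pi-6\eps].
\end{equation}
Insert in Eq.\ (\ref{gw}) smooth cutoffs $\zeta(p)$ supported in these
rectangles, with $j$th derivatives $O(\eps^{-j})$ and with sum one for
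$|\Delta|\le\eps/2$. What is left out is negligible by Sec.\ \ref{one}.

Let $Q$ be one of the last three rectangles, and let $Q^r$ be $Q$ enlarged by
$r\eps$ on every side. Take a cutoff $\eta(p)$ with the same derivative bounds,
equal to one on $Q^3$ and supported in $Q^4$. Define
\begin{equation}
H_Q=H_0+\hbar W,\qquad W=\eta V\eta,
\end{equation}
where the product is one of operators. We claim that for $\hbar\xi\in Q$ and
$t=O(T)$ the state $\psi(t)=e^{-itH_Q/\hbar}|\xi,m\rangle$ is negligible
outside $Q^2$.

First, put $L=[H_0-H_0(\hbar\xi)]/\hbar$. The matrix elements of $W$ decrease
rapidly in $k$, so all repeated commutators of $W$ with $L$ are bounded. The
norms $\sum_{j\le n}\|L^j\psi\|$ and $\sum_{j\le n}\|(L+W)^j\psi\|$ are
therefore equivalent. The second is conserved, so $\|L^n\psi(t)\|=O(1)$ for
every $n$. Thus $\psi(t)$ is negligible for $|\Delta|\ge3\eps/2$.

Second, let $P$ project onto the basis states with momenta in $Q^1$, completed
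to full blocks near the two ends $\vartheta=\mathrm{const}$ of $Q^1$. These
ends lie within $O(\eps)$ of our regular tori. Consider a matrix element of $W$
between the ranges of $P$ and $1-P$. If $|k|>\hbar^{-1/2}$, it is negligible.
Otherwise both states are within $O(\hbar^{1/2})$ of the boundary of $Q^1$.
Near an end they belong to different blocks, and the element is negligible by
Eq.\ (\ref{N}). Near the sides $|\Delta|=2\eps$ the state $\psi(t)$ itself is
negligible. Hence $[P,H_Q]\psi(t)$ is negligible, and by integration in time so
is $(1-P)\psi(t)$. This proves the claim.

Since $\eta=1$ on $Q^3$, it follows that $(H'-H_Q)\psi(t)$ is negligible. We
can therefore replace $H'$ by $H_Q$, and it remains to estimate, for
$t/T\in\operatorname{supp}\chi$,
\begin{equation}
Z(t)=\int_{[0,1]^2}d\beta\,e^{2\pi iw\cdot\beta}\,
\Tr\big[\zeta\,e^{-itH_Q/\hbar}\big].
\end{equation}
There is a unit vector $\nu$ with
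\begin{equation}
\nu\cdot w\ge0,\qquad\nu\cdot\omega(p)\le-c\eps\quad\mbox{on }Q^4,
\label{nu}
\end{equation}
where $c>0$. For the second and the fourth rectangle take $\nu$ perpendicular
to $w$, and for the third take it parallel to $w$.

We shift $\beta$ in the imaginary direction $i\nu$, in a smooth version of the
Combes-Thomas argument \cite{CT}. For a matrix $X(\beta)$ and $0\le y\le1$ set
$X_y=\sum_{j\le n}(iy\,\nu\cdot\pd_\beta)^jX/j!$, and let
\begin{equation}
F(\beta,y)=e^{2\pi iw\cdot(\beta+iy\nu)}\,
\Tr\big[\zeta_y\,e^{-it(H_Q)_y/\hbar}\big].
\end{equation}
Only the $O(\hbar^{-2})$ states in $Q^4$ take part. The $j$th
$\beta$-derivatives of $\zeta$ and $W$ are $O((\hbar/\eps)^j)$, and those of
$H_0/\hbar$ are $O(\hbar^{j-1})$. Since $\hbar/\eps\ll\eps$, Eq.\ (\ref{nu})
shows that the imaginary part of $(H_Q)_y/\hbar$ is at most $-c\eps y/2$ on
these states. The exponential thus has norm at most $e^{-c\eps yt/2}$.

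Now $(\pd_y-i\nu\cdot\pd_\beta)X_y$ contains only the derivative of $X$ of
order $n+1$. Duhamel's formula and the periodicity of $F$ in $\beta$ give
\begin{equation}
\frac d{dy}\int F\,d\beta=\int(\pd_y-i\nu\cdot\pd_\beta)F\,d\beta
=O\big(\hbar^{-2}T(\hbar/\eps)^n\big).
\end{equation}
At $y=1$ the function $F$ is negligible, because $\eps T\ge\hbar^{-1/8}$.
Taking $n$ large, we conclude that $Z(t)$ is negligible.

\subsection{Trace formula} \label{trf}

Only the rectangle around $p_*$ is left, and there the dynamics stays within
blocks. Up to a negligible error, $g_w=I[\chi\zeta a]$. The amplitude $a$ is
again given by Eq.\ (\ref{amp}), but $K$ is now the restriction of $[H_0+\hbar
N-H_0(p)]/\hbar$ to the block of $|\xi,m\rangle$. This is a {\em finite}
Hermitian matrix that depends smoothly on $(p,\hbar)$. Each derivative of $a$
in $s$, $p$ or $\hbar$ therefore costs only a factor $O(T)$. The derivatives of
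$\zeta$ cost $1/\eps\le T$, and $\zeta=1$ near $p_w$. For $T\le2/\hbar$, Eq.\
(\ref{sp}) with $\mu=T$ yields
\begin{equation}
g_w=g_w^0\left[a(T,p_w,0)+O(\hbar T)\right].
\label{loc}
\end{equation}

As before, $a(T,p_w,0)$ is the $q$-average of the trace of the spin transport,
now generated by $N(p_w,q,0)$. By Eq.\ (\ref{res}), a translation of $q$ by
$q'$ conjugates $N$ by the constant matrix $\exp(ib\cdot q'\hat S_z)$. So this
trace does not depend on $q$. Replacing $N$ by $V$ changes it by
$O(T\eps^{n_0})$. The gauge transformation (\ref{gauge}) does not change the
trace along a closed orbit. Hence $a(T,p_w,0)-{\cal M}_w(q)$ is negligible,
uniformly in $q$.

It remains to count the families covered by Eq.\ (\ref{cond}). Let $R_n$ be the
set of regular directions $\vartheta_*$ for which the total error just found is
at most $n\hbar T$ whenever $\hbar<1/n$. These sets increase to a set of full
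measure. Given $\delta>0$, choose $n$ so that $R_n$ has outer measure greater
than $2\pi-\delta$. The complement of the $\eps$-neighborhood of $R_n$ consists
of $O(1/\eps)$ arcs of total length less than $\delta$. The number of vectors
$w$ with $T\le T_w\le2T$ that point into these arcs is $O(\delta
T^2+T/\eps)$. The total number of vectors in this range is of order $T^2$, and
$\eps T\ge\hbar^{-1/8}$. After rescaling $\delta$ we have proved the main
result.

\begin{theorem} \label{main}
Assume (i)--(iii), and let $\kappa$ lie outside the discrete set of Proposition
\ref{reg}. For every $\delta>0$ there is a constant $c_\delta$ such that, for
$\hbar<1/c_\delta$ and $\hbar^{-1/4}\le T\le1/\hbar$, all but a fraction
$\delta$ of the vectors $w$ with $T\le T_w\le2T$ satisfy
\begin{equation}
\left|\frac{g_w}{g_w^0}-{\cal M}_w(q)\right|\le c_\delta\,\hbar T_w
\qquad\mbox{for every }q.
\label{result}
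\end{equation}
\end{theorem}

For these families no average is needed: the factor (\ref{mf}) may be computed
on any one orbit. Shorter periods are covered by Eq.\ (\ref{short}). Together
the two estimates show that, for any $T=o(1/\hbar)$, we have
$g_w=g_w^0[\langle{\cal M}_w\rangle_q+o(1)]$ for all but a vanishing fraction
of the families with $T_w\le T$. The Heisenberg time is
$T_H=2\pi(2S+1)\hbar^{-1}\oint_\Sigma|dp|/|\omega|$, so the condition reads
$T\ll T_H$.

\subsection{Heisenberg time and beyond}

The reduction to blocks holds for every $\tau$. Suppose that $p_*$ is
nonresonant, which means that $(0,0)$ is its only resonant pair. Then $N$ is
diagonal and independent of $q$, and each block is a single state with energy
\begin{equation}
{\cal E}_m(p)=H_0(p)+\hbar N_{mm}(p,\hbar),\qquad N_{mm}(p_*,0)=m\Omega.
\label{Em}
\end{equation}
We move $e^{-itN_{mm}}$ from the amplitude into the phase, which becomes
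$\Psi-\hbar sN_{mm}$. The critical point and the Hessian change by $O(\hbar)$.
The critical value, multiplied by $T$, is ${\cal S}_{w,m}=2\pi w\cdot p_{w,m}$.
Here $p_{w,m}$ is the point near $p_w$ at which the curve ${\cal E}_m=E$ has
the normal $w$. The amplitude is now $\chi\zeta$, so that $\mu=1/\eps$ and
$\hbar\mu^2/T\le\hbar$. This gives the following.

\begin{theorem} \label{beyond}
Under the assumptions of Theorem \ref{main}, let $p_*$ be regular and
nonresonant. For any $\tau$, with $n_0$ large enough, all $w$ obeying Eq.\
(\ref{cond}) satisfy
\begin{equation}
g_w=g_w^0\bigg[\sum_{m=-S}^Se^{i({\cal S}_{w,m}-{\cal S}_w)/\hbar}
+O(\hbar)\bigg].
\label{long}
\end{equation}
\end{theorem}

The time scale in Theorem \ref{main} cannot be improved. Take $H_0=p^2/2$,
$\mathbf C=(0,0,1)$ and $\kappa\ne0$. Then ${\cal E}_m=p^2/2+\hbar\kappa m$
exactly, and Eq.\ (\ref{long}) holds in every direction, with ${\cal
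S}_{w,m}=2ET_w\sqrt{1-\hbar\kappa m/E}$. For $S=\frac12$ and $T_w=O(1/\hbar)$
we find
\begin{equation}
\frac{g_w}{g_w^0}=2\cos\Big(\frac{\kappa T_w}2\Big)
\exp\Big(-\frac{i\hbar\kappa^2T_w}{16E}\Big)+O(\hbar).
\end{equation}
The first factor is ${\cal M}_w$, and its modulus is at least one for $w$ or
for $2w$. So for any fixed $c>0$, however small, the error in Eq.\
(\ref{result}) stays away from zero for a positive fraction of the families
with $T_w\le c/\hbar$.

\section{Comparison with torus quantization}

For integrable spin precession, Keppeler's rule \cite{Kep} shifts each spinless
level by $\hbar m\Omega$ in the first order. This agrees with Eq.\ (\ref{Em}).
We now show that the blocks of Sec.\ \ref{nf} account for almost all levels
without that assumption.

Fix $\beta$ and the window $J=[E-\sqrt\hbar,E+\sqrt\hbar]$. As a quadratic
form, the spin-orbit term is bounded in modulus by $c\hbar(H_0+c)$. By the
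min-max principle, the number of levels in $J$ is $(2S+1)\hbar^{-2}$ times the
area of the ring $|\Delta|\le\sqrt\hbar$, with a relative error
$O(\sqrt\hbar)$.

As in Sec.\ \ref{trf}, choose a set of regular directions, of outer measure
greater than $2\pi-\delta$, on which the finitely many constants needed from
Sec.\ \ref{nf} have a common bound. Divide the circle into equal arcs of length
about $\eps$, and keep those that meet this set. In each of them select one
torus of the set, and shorten the arc by a fraction $\delta$ at both ends. For
the normal form at the selected torus, take all blocks that lie over the
shortened arc and in $|\Delta|\le(1-\delta)\sqrt\hbar$. Apply ${\cal U}$ to the
eigenvectors of $H_0+\hbar N$ in these blocks.

The resulting vectors are approximate eigenvectors of $H$, with negligible
errors and with energies in $J$. Those from one arc are orthonormal. Those from
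different arcs have negligible overlaps, since the matrix elements of ${\cal
U}$ decrease rapidly in $k$. Their number is a fraction $1-O(\delta)$ of the
number of levels in $J$. Let $X$ have these vectors as columns, and let
$\Theta$ be the diagonal matrix of their energies. By Kahan's theorem
\cite{Par}, the entries of $\Theta$ can be matched one to one with eigenvalues
of $H$, counted with multiplicity, to within $\sqrt2\,\|HX-X\Theta\|$ divided
by the least singular value of $X$. This bound is negligible, and $\delta$ is
arbitrary.

\begin{theorem} \label{levels}
Under the assumptions of Theorem \ref{main}, fix $\beta$ and $n$. As
$\hbar\to0$, all but a vanishing fraction of the levels in $J$ are given, one
to one and to within $\hbar^n$, by eigenvalues of normal form blocks of size at
most $2S+1$. Near a nonresonant torus these eigenvalues are ${\cal
E}_m(\hbar\xi)$, $\xi\in\Z^2+\beta$.
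\end{theorem}

\section{Summary and conclusions}

For the Hamiltonian (\ref{Ham}), the modulation factor of Refs.\
\cite{Bol,Zai}, averaged over the family, is correct for every family with
period $o(\hbar^{-1/3})$. It is correct for almost every family with period
$o(1/\hbar)$, and for the long ones no average is needed. At the Heisenberg
time it can fail, and near nonresonant tori Eq.\ (\ref{long}) takes its place.
Almost all levels obey a torus quantization rule to all orders.

Theorem \ref{main} concerns the individual terms of the trace formula. We have
no bound for the exceptional long families, and therefore make no claim about
the sum over all $w$. The restriction to two degrees of freedom is essential to
the proof, both in Proposition \ref{reg} and in Sec.\ \ref{far}, where the tori
must divide the energy surface. Chaotic orbital motion is not covered.

\appendix

\section{Stationary phase} \label{stat}

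Put $\lambda=T/\hbar$. By (ii), the only critical point of $\Psi$ with $s>0$ is
$(1,p_w)$. Its Hessian has determinant $|\omega|^3{\cal K}$ and signature $-1$.
Outside a fixed neighborhood of this point, each integration by parts gains a
factor $\mu/\lambda=O(\lambda^{-1/2})$. Inside, the Morse lemma makes $\Psi$
quadratic and preserves the bounds on $u$. After the variables are stretched by
$\mu$, the normalized integral is the value at the origin of $e^{ihG(D)}v$.
Here $G$ is a nondegenerate real quadratic form, $h=\mu^2/\lambda$, and $v$ has
bounded derivatives. For such functions $e^{ihG(D)}v=v+O(h)$ uniformly,
whatever the size of the support \cite[Ch.~4]{Zwo}. This proves Eq.\
(\ref{sp}). The estimate is uniform in the direction of $w$ and under small
smooth changes of $\Psi$.

\section{Tori of nonzero degree} \label{nonzero}

The notation in the next three appendices is local. Cover $\Sigma$ by finitely
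many short arcs. On each we may assume that $\omega_1\ne0$, and then
$\alpha=\omega_2/\omega_1$ is an analytic coordinate. Division by $\omega_1$
turns the operator in Eq.\ (\ref{red}) into
\begin{equation}
K(\alpha)=D_1+\alpha D_2+V(\alpha,q),\qquad
V=\frac\kappa{2\omega_1}\,\bs\sigma\cdot\mathbf C.
\end{equation}
By (iii) we may take $V$ holomorphic in a disk whose diameter is the interval
of $\alpha$. Let $U(q)$, $q\in\R^2$, solve $K(\alpha)U=0$ with $U=1$ at
$q_1=0$. Set $u(t,x,\alpha)=U(t,x+\alpha t)$ and $A_n(x)=u(2\pi n,x,\alpha)$.
The $A_n$ are the iterates of the $SU(2)$ cocycle $A_1$ over $x\mapsto
x+2\pi\alpha$. Its {\em degree} is, up to normalization, $\lim
n^{-1}\int_0^{2\pi}\|\pd_xA_n\|dx$.

We use the following theorem of Krikorian and Fr\c{a}czek \cite{Kri}. There is
a set of $\alpha$ of full measure for which every $C^\infty$ cocycle of nonzero
degree has the form
\begin{equation}
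A_1(x)=B(x+2\pi\alpha)\,e^{i(rx+c)\sigma_z}B(x)^{-1},
\label{KF}
\end{equation}
with an integer $r\ge1$, a real $c$, and a smooth $2\pi$-periodic $B$ with
values in $SU(2)$. We show that Eq.\ (\ref{KF}) holds only on a null set of
$\alpha$, unless $\kappa$ belongs to a discrete set.

For $\operatorname{Im}z>0$ the operator $D_1+zD_2-\frac12$ on
$L^2(\T^2,\mathbb C^2)$ has a compact inverse. Fix one such $z$ in the disk. By
the analytic Fredholm theorem, $K(z)-\frac12$ is invertible for all $\kappa$
outside a set without finite accumulation points. The union of these sets over
the arcs is the exceptional set of Proposition \ref{reg}. For any other
$\kappa$ the same theorem shows that $[K(z)-\frac12]^{-1}$ is meromorphic in
the upper half-disk.

Suppose that Eq.\ (\ref{KF}) holds at $\alpha$. Put $t=q_1$, $x=q_2-\alpha
q_1$ and $G=e^{it/2}U(q)B(x)$. Then $[K(\alpha)-\frac12]G=0$. Under $q_1\mapsto
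q_1+2\pi$, the matrix $G$ is multiplied on the right by $e^{irx\sigma_z}$ and a
constant diagonal unitary matrix. It follows that $G^{-1}(D_xG)-bt\sigma_z$ is
bounded, where $b=r/2\pi$.

Write a spinor on $\T^2$ as $G\sum_n(f_{+,n}(t),f_{-,n}(t))^{\mathrm
T}e^{inx}$. Periodicity in $q_1$ means that $f_{\pm,n}(t+2\pi)$ equals
$f_{\pm,n\pm r}(t)$ up to a constant phase. So the functions with $0\le n<r$
identify $L^2(\T^2,\mathbb C^2)$ with $2r$ copies of $L^2(\R)$. Smooth spinors
give rapidly decreasing functions, and all smooth functions of compact support
arise in this way. Let $\zeta=z-\alpha$. After a shift of $t$ in each copy,
\begin{equation}
K(z)-\tfrac12=K_0+\zeta W,\qquad K_0=D_t+\zeta bt\,\sigma_z,\qquad\|W\|=O(1).
\end{equation}

Let $z\to\alpha$ nontangentially, so that $|\zeta|=O(y)$ with
$y=\operatorname{Im}z$. A factor $\exp(-i\sigma_z\,bt^2\operatorname{Re}\zeta/2)$
and a dilation of $t$ by $\sqrt y$ reduce $K_0$ to $\sqrt y$ times a fixed sum
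of creation and annihilation operators. Its kernel is spanned by the functions
$(by/\pi)^{1/4}e^{i\zeta bt^2/2}$ in the $r$ lower components. Its cokernel is
spanned by their complex conjugates in the $r$ upper components. Let $\Phi_-$
and $\Phi_+$ be the corresponding isometries from $\mathbb C^r$. Let $R$ be the
inverse of $K_0$ between the orthogonal complements, extended by zero. It is
unitarily equivalent to $y^{-1/2}$ times a fixed compact operator. The Schur
complement formula gives
\begin{equation}
[K(z)-\tfrac12]^{-1}=(1+\zeta RW)^{-1}
\left[R+\Phi_-Y^{-1}\Phi_+^\dagger(1+\zeta WR)^{-1}\right],
\label{Schur}
\end{equation}
where $Y=\zeta\Phi_+^\dagger W(1+\zeta RW)^{-1}\Phi_-=O(y)$, and $\zeta RW$ and
$\zeta WR$ are $O(y^{1/2})$.

The $r$ functionals $\int f_{-,n}dt$ are linearly independent distributions on
$\T^2$, and so are the $\int f_{+,n}dt$. We can therefore choose two sets
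$v_\mp$ of $r$ plane wave basis states such that $y^{-1/4}v_-^\dagger\Phi_-$
and $y^{-1/4}\Phi_+^\dagger v_+$ tend to invertible matrices. Take the matrix
elements of Eq.\ (\ref{Schur}) between $v_-$ and $v_+$. The second term gives
an $r\times r$ matrix whose least singular value is at least $cy^{-1/2}$. The
first term is $o(y^{-1/2})$, by compactness, because the dilated states $v_+$
tend weakly to zero. Hence the meromorphic function
\begin{equation}
\det\left(v_-^\dagger[K(z)-\tfrac12]^{-1}v_+\right)
\end{equation}
has the nontangential limit $\infty$ at $\alpha$.

There are only countably many functions of this form. By the Lusin-Privalov
theorem \cite{CL}, a meromorphic function with nontangential limit zero on a
boundary set of positive measure vanishes identically. Applied to the
reciprocals, this shows that each of our functions has the limit $\infty$ only
on a null set. Thus the degree is zero for almost every $\alpha$.

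\section{Tori of zero degree} \label{zero}

We use a form of Krikorian's renormalization \cite{Kri} that keeps track of the
frequency. Renormalization was combined with a local full measure theorem by
Avila and Krikorian \cite{AK}, with the energy as the parameter.

Let $\alpha_0$ be irrational and of zero degree. The functions $\|\pd_xA_n\|$
form a subadditive cocycle over a uniquely ergodic rotation, so
$\sup_x\|\pd_xA_n\|=o(n)$ \cite{Fur}. Choose $n$ for which this supremum is a
small multiple of $n$. By continuity the same holds for $\alpha$ near
$\alpha_0$. Now split $u(t,x,\alpha)$ into factors $A_n(x+2\pi jn\alpha)$, or
their inverses for $t<0$, and a remainder, and differentiate the product. For
any $\delta>0$ we find, in a neighborhood of $\alpha_0$,
\begin{equation}
\|\pd_xu\|\le\delta|t|+c_\delta,\qquad\|\pd_\alpha u\|\le\delta t^2+c_\delta.
\label{first}
\end{equation}
Duhamel's formula also gives
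\begin{equation}
\|\pd_x^j\pd_\alpha^lu\|\le c_{jl}(1+|t|)^{j+2l}.
\label{all}
\end{equation}

Rescale the variables by
\begin{equation}
q_1=Ts,\qquad q_2=\alpha_0Ts+y/T,\qquad\alpha=\alpha_0+a/T^2,\quad|a|\le1,
\end{equation}
where $T$ runs through the denominators of the convergents of $\alpha_0$. Two
consecutive convergents give a basis of the period lattice that is bounded in
the $(s,y)$ plane and spans a fixed area. We pass to a subsequence along which
this basis converges. Let $\theta$ be the coordinates with respect to it,
normalized so that the lattice is $2\pi\Z^2$. Then
\begin{equation}
TK=\varpi(a)\cdot D_\theta+TV,\qquad\varpi(a)=\varpi^0+a\varpi^1,
\end{equation}
and the pair $\varpi^0,\varpi^1$ converges to a basis of $\R^2$.

For a lattice vector $\lambda$ with components $(s_\lambda,y_\lambda)$, the
matrix $G_\lambda(\theta,a)=U(\theta)^{-1}U(\theta+\lambda)$ is constant along
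the flow. Evaluating it at $s=0$ gives
\begin{equation}
G_\lambda=u\Big(Ts_\lambda,\;\frac{y+y_\lambda-a(s+s_\lambda)}T,\;
\alpha_0+\frac a{T^2}\Big).
\end{equation}
By Eq.\ (\ref{all}) its derivatives in $(\theta,a)$ are locally bounded, and by
Eq.\ (\ref{first}) the first derivatives tend to zero. Along a subsequence,
every $G_\lambda$ therefore tends to a constant, locally in $C^\infty$. Since
$G_{\lambda+\lambda'}(\theta)=G_\lambda(\theta)G_{\lambda'}(\theta+\lambda)$,
the limits form a representation of the lattice. They equal
$e^{-i\rho\cdot\lambda\,\sigma/2}$ for some $\rho\in\R^2$, where $\sigma$ is
the Pauli matrix along some axis.

Take $\phi\in C_c^\infty(\R^2)$ with $\sum_\lambda\phi(\theta+\lambda)=1$. The
function
\begin{equation}
\tilde B=\sum_\lambda\phi(\theta+\lambda)\,U(\theta+\lambda)\,
e^{i\rho\cdot(\theta+\lambda)\sigma/2}
\end{equation}
is periodic, and its values are real multiples of $SU(2)$ matrices. Moreover,
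$U^{-1}\tilde B\to e^{i\rho\cdot\theta\,\sigma/2}$ locally in $C^\infty$. For
large $T$ we can thus normalize it to $B=\tilde B/\sqrt{\det\tilde B}$, and
\begin{equation}
B^{-1}TKB=\varpi\cdot D_\theta+\tfrac12(\rho\cdot\varpi)\,\sigma+F(\theta,a),
\qquad F\to0\ \mbox{in }C^\infty.
\label{near}
\end{equation}
If $\rho\in\Z^2$, we conjugate once more by $e^{-i\rho\cdot\theta\,\sigma/2}$,
which replaces $\rho$ by zero and keeps $F$ periodic. The frame is then
periodic only up to a sign. A final factor $e^{i\rho\cdot\theta\,\sigma_z/2}$
will restore its periodicity, and it only shifts $\Omega$ by $\rho\cdot\varpi$.
So we may assume that $\rho=0$ or $\rho\notin\Z^2$.

By Appendix \ref{KAM}, the operator (\ref{near}) is smoothly conjugate to
$\varpi\cdot D_\theta+\Omega\sigma_z/2$ for all $a$ outside a set whose measure
tends to zero. For these $a$ we also have $|k\cdot\varpi+l\Omega|\ge|k|^{-2}$
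for $|l|\le2S$ and all large $k$. The return to the original variables relabels
$k$ by an integer affine bijection and multiplies the divisors by a constant.
Hence Eqs.\ (\ref{red}) and (\ref{dio}) hold.

It follows that $\alpha_0$ is not a point of outer density one of the set of
nonregular tori. By Appendix \ref{nonzero} this is true for almost every
$\alpha_0$. Lebesgue's density theorem now proves Proposition \ref{reg}.

\section{KAM iteration} \label{KAM}

We reduce Eq.\ (\ref{near}) by the usual iteration with Lipschitz dependence on
a parameter (cf.\ Ref.\ \cite{BBM}). Let $|F|_s=\sum_k(1+|k|)^s\|\hat
F(k)\|_{\mathrm{Lip}}$, where the last norm is the supremum plus the Lipschitz
constant in $a$. Fix a small $\gamma>0$, and put
\begin{equation}
L_n=L_0^{(3/2)^n},\qquad h_k(x)=\frac x{\max(x^2,\gamma^2|k|^{-4})}.
\end{equation}
At step $n$ the operator is $\varpi\cdot D_\theta+N_n+F_n$, where $N_n$ does
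not depend on $\theta$. Split $F_n$ into its mean $\bar F_n$, the part $F^<$
with $0<|k|\le L_n$, and the rest $F^>$. For all $a$ define
\begin{align}
X_n&=-\sum_{0<|k|\le L_n}h_k(k\cdot\varpi+\operatorname{ad}N_n)\,\hat F_n(k)\,
e^{ik\cdot\theta},\qquad N_{n+1}=N_n+\bar F_n,
\nonumber\\
F_{n+1}&=F^>+e^{-X_n}F_ne^{X_n}-F_n
+\int_0^1\big(F^<-e^{-xX_n}F^<e^{xX_n}\big)dx.
\end{align}
The matrix $X_n$ is traceless and anti-Hermitian, because $h_k$ is odd. Let
$\pm\Omega_n/2$, with $\Omega_n\ge0$, be the eigenvalues of $N_n$. If
\begin{equation}
|k\cdot\varpi+l\Omega_n|\ge\gamma|k|^{-2},\qquad0<|k|\le L_n,\quad l=0,\pm1,
\label{mel}
\end{equation}
then $[\varpi\cdot D_\theta+N_n,X_n]=-F^<$, and the step is exactly the
conjugation by $e^{X_n}$.

A Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert-Schmidt
norm with the same constant. Hence $|X_n|_s\le c\gamma^{-2}L_n^5|F_n|_s$, as
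long as the Lipschitz norm of $N_n$ stays bounded. While $|X_n|_0\le1$, we get
\begin{align}
|F_{n+1}|_0&\le L_n^{-19}|F_n|_{19}+c\gamma^{-2}L_n^5|F_n|_0^2,
\nonumber\\
|F_{n+1}|_s&\le|F_n|_s\big(1+c_s\gamma^{-2}L_n^5|F_n|_0\big).
\end{align}
Choose $L_0$ large depending on $\gamma$, and then $T$ so large that
$|F_0|_{19}\le L_0^{-12}$. By induction $|F_n|_0\le L_n^{-12}$ and
$|F_n|_{19}\le1$. The second inequality then shows that $|F_n|_s$ is bounded
for every $s$. Interpolation gives $|F_n|_s=O(L_n^{-6})$, so that
$|X_n|_s=O(L_n^{-1})$. The product of the $e^{X_n}$ therefore converges in
$C^\infty(\T^2)$. Also $\Omega_n$ tends to a function $\Omega(a)$, whose
Lipschitz norm is bounded independently of $\gamma$, and
$|\Omega_n-\Omega|\le\gamma L_n^{-2}$.

Thus all the conditions (\ref{mel}) hold unless
$|k\cdot\varpi+l\Omega|<2\gamma|k|^{-2}$ for some $k\ne0$ and $l=0,\pm1$. We
estimate the measure of such $a$. Since $|k\cdot\varpi^0|+|k\cdot\varpi^1|\ge
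c|k|$, for large $k$ the divisor is either of order $|k|$ throughout, or
monotone in $a$ with a slope of order $|k|$. The excluded measure is then
$O(\gamma|k|^{-3})$. For the finitely many other $k$ we use
$\big|\Omega-|\rho\cdot\varpi|\big|\le\gamma$. An excluded $a$ satisfies
$|(k+l'\rho)\cdot\varpi(a)|<3\gamma$ for some $l'=0,\pm1$. As $k+l'\rho\ne0$,
this set has measure $O(\gamma)$.

The total excluded measure is $O(\gamma)$, and $\gamma$ can be taken
arbitrarily small as $T\to\infty$. For the other $a$, a constant rotation
diagonalizes $\lim N_n$. Finally, the estimate for large $k$ applies equally to
all $|l|\le2S$. By the Borel-Cantelli lemma, almost every $a$ satisfies
$|k\cdot\varpi+l\Omega|\ge|k|^{-2}$ for all but finitely many $k$.

\begin{thebibliography}{99}

\bibitem{Bol} J. Bolte and S. Keppeler, Phys. Rev. Lett. {\bf 81}, 1987
(1998); Ann. Phys. (N.Y.) {\bf 274}, 125 (1999).

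\bibitem{Zai} O. Zaitsev, {\em Semiclassical spin coherent state method in the
weak spin-orbit coupling limit}, arXiv:nlin/0208047.

\bibitem{Ple} M. Pletyukhov, Ch. Amann, M. Mehta and M. Brack, Phys. Rev. Lett.
{\bf 89}, 116601 (2002).

\bibitem{PZ} M. Pletyukhov and O. Zaitsev, J. Phys. A {\bf 36}, 5181 (2003).

\bibitem{Bla} V. Blatzios, C. H. Joyner, S. M\"uller and M. Sieber,
arXiv:2411.12403.

\bibitem{Gla} J. Bolte and R. Glaser, arXiv:math-ph/0403030; D. Robert,
arXiv:2403.14408.

\bibitem{Moy} J. Moy, arXiv:2610.09046.

\bibitem{Mul} S. M\"uller, S. Heusler, P. Braun, F. Haake and A. Altland, Phys.
Rev. E {\bf 72}, 046207 (2005).

\bibitem{Kep} S. Keppeler, Phys. Rev. Lett. {\bf 89}, 210405 (2002); Ann. Phys.
(N.Y.) {\bf 304}, 40 (2003).

\bibitem{EW} C. Emmrich and A. Weinstein, Commun. Math. Phys. {\bf 176}, 701
(1996).

\bibitem{Eli} L. H. Eliasson, Ergodic Theory Dynam. Systems {\bf 22}, 1429
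(2002).

\bibitem{BEH} D. P. Barber, J. A. Ellison and K. Heinemann, Phys. Rev. ST
Accel. Beams {\bf 7}, 124002 (2004).

\bibitem{Kri} R. Krikorian, Ann. of Math. {\bf 154}, 269 (2001); K.
Fr\c{a}czek, {\em On the degree of cocycles with values in the group SU(2)},
Israel J. Math. {\bf 139}, 293 (2004). See also N. Karaliolios,
arXiv:1505.04562.

\bibitem{BT} M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A {\bf 349}, 101
(1976).

\bibitem{Cre} S. C. Creagh, Ann. Phys. (N.Y.) {\bf 248}, 60 (1996).

\bibitem{CdV} Y. Colin de Verdi\`ere, Invent. Math. {\bf 43}, 15 (1977); G.
Popov, Ann. Henri Poincar\'e {\bf 1}, 249 (2000).

\bibitem{Zwo} M. Zworski, {\em Semiclassical Analysis} (AMS, Providence, 2012).

\bibitem{CT} J.-M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).

\bibitem{Par} B. N. Parlett, {\em The Symmetric Eigenvalue Problem} (SIAM,
Philadelphia, 1998), Ch.~11.

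\bibitem{CL} E. F. Collingwood and A. J. Lohwater, {\em The Theory of Cluster
Sets} (Cambridge University Press, 1966), Ch.~8.

\bibitem{AK} A. Avila and R. Krikorian, Ann. of Math. {\bf 164}, 911 (2006).

\bibitem{Fur} A. Furman, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33},
797 (1997).

\bibitem{BBM} P. Baldi, M. Berti and R. Montalto, Math. Ann. {\bf 359}, 471
(2014).

\end{thebibliography}

\end{document}
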